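\documentclass{amsart}
\usepackage{amssymb, amsmath}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{Universal sums of polynomials of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_r$ be non-negative integer-valued polynomials of degree at most $k$ that vanish at $0$, and let $a_1,\dots,a_r$ be positive integers. The sum $a_1f_1(x_1)+\cdots+a_rf_r(x_r)$ is {\it universal} if every positive integer is one of its values. We prove that if the $f_i$ have height at most $H$, then universality is decided by the integers up to $C(k,\varepsilon)H^{1+\varepsilon}$, whatever the length and the coefficients of the sum. If at most $t$ different polynomials occur, then the integers up to $C(k,t)H$ suffice. The exponent $1$ is best possible. In particular, weighted sums of figurate numbers of order $m$ satisfy, in every dimension, a ``$15$-theorem'' whose optimal bound has exact order $m$.
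\end{abstract}

\maketitle

\section{Introduction}

Fermat asserted, and Cauchy proved, that $m$ polygonal numbers of order $m$ suffice to express every positive integer. Once coefficients are allowed, one asks which sums are {\it universal}, that is, represent all positive integers. For squares the answer is contained in the $15$-theorem of Conway and Schneeberger (see \cite{b}): only the integers up to $15$ have to be tested.

Let $P_m(x)=(m-2)\binom x2+x$. Denote by $\gamma_m$ the least integer such that a sum $a_1P_m(x_1)+\cdots+a_rP_m(x_r)$, with $x_i\in\z$, is universal as soon as it represents $1,2,\dots,\gamma_m$. Bosma and Kane \cite{bk} found $\gamma_3=\gamma_6=8$, Ju and Oh \cite{jo} found $\gamma_8=60$, and Ju \cite{ju} found $\gamma_5=109$. Kane and Liu \cite{kl} proved $m-4\le\gamma_m\ll m^{7+\varepsilon}$, and Kim and Park \cite{kp} obtained the correct order $\gamma_m\ll m$. For non-negative variables, Park \cite{p} proved the bound $O(m^3)$ and asked for the true order. For sums in which different orders $m_i$ are mixed, Kane and Yang \cite{ky} proved the bound $O(\mathfrak M^{43+\varepsilon})$, where $\mathfrak M$ bounds the least common multiple of the $m_i-2$.

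All these results rest on the theory of quadratic forms. In higher degree, Kala and Prakash \cite{kapr} showed that general forms admit no finite test for universality, and Prakash \cite{pr} studied criterion sets for diagonal forms. We know of no bound that is uniform in a family of polynomials of degree greater than two. We shall prove such a bound, with the optimal exponent, for all polynomials at once.

Fix $k\ge2$, and write $\N_0=\{0,1,2,\dots\}$. By a {\it summand} we mean a non-zero integer-valued polynomial $f$ of degree at most $k$ with $f(0)=0$, together with a domain, either $\N_0$ or $\z$, on which $f$ is non-negative. Its coefficients lie in $\frac1{k!}\z$. Its {\it height} $H(f)$ is the least integer $H$ such that $f(0),\dots,f(k)\le H$ and
$$
f(y)\le\max\{H,f(x)\}
$$
for every $x$ in the domain and every integer $y$ between $0$ and $x$. In the classical examples $f(x)$ never decreases as $x$ moves away from $0$, and then simply
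$$
H(f)=f(k).
$$
For instance, $H(P_m)=m$ when $k=2$. We consider the sums
\begin{equation}\label{sum}
\Phi(x_1,\dots,x_r)=a_1f_1(x_1)+a_2f_2(x_2)+\cdots+a_rf_r(x_r),
\end{equation}
where the $a_i$ are positive integers, the $f_i$ are summands, and $x_i$ runs over the domain of $f_i$. Any polynomial without cross terms that maps $\z^r$ into $\N_0$ and has an integer zero takes this shape after a translation.

Our main result, Theorem \ref{main}, is as follows. {\it Suppose that all $f_i$ have height at most $H$. Then $\Phi$ is universal if and only if it represents all positive integers up to
$$
C(k,\varepsilon)H^{1+\varepsilon}.
$$
If there are at most $t$ different summands among the $f_i$, then this bound may be replaced by}
$$
C(k,t)H.
$$
The constants do not depend on $r$, on the $a_i$ or on the $f_i$. The case $k=2$ contains the theorem of Kim and Park, answers Park's question, and lowers the exponent $43$ of Kane and Yang to $1$. In Section 4 we apply the theorem to figurate numbers of any dimension, show that the exponent $1$ cannot be lowered, and discuss the effectivity of the constants.

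Following Bhargava, we call the least positive integer missed by a non-universal sum its {\it truant}. Section 2 shows that a sum with a large truant $n$ has many terms with bounded coefficients. In Section 3 we find an integer $n'<n$ with the following property: in {\it any} representation of $n'$, the variables of some of these terms can be changed so that the value becomes $n$. This contradiction bounds $n$. The use of a few terms to add a large quantity to a given representation appears, for polygonal numbers, in \cite{kp}. We carry it out by lifting one equation to a system, as Kamke \cite{ka} did in Waring's problem for polynomials, and applying the circle method to the system. The system may have local obstructions, but they never have to be determined, because the representation of $n'$ supplies the local solutions. When the $f_i$ are unrelated to each other, a suitable system is found by minimizing the height of a subspace.

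We write $e(\theta)=e^{2\pi i\theta}$, and $\langle\theta\rangle$ is the distance from $\theta$ to the nearest integer. Our reference for the circle method is \cite{v}.

\section{Universal sums of bounded length}

For sums with a bounded number of terms, there is a criterion that does not involve the heights at all. For polygonal numbers, compare \cite[Section 2]{ky}.

\begin{lem}\label{few}
For any $B\ge1$, only finitely many summands take more than $k^2$ different values in $[0,B]$.
\end{lem}

\begin{proof}
The leading coefficient of a summand $f$ is at least $1/k!$. Hence an integer $x$ with $0\le f(x)\le B$ lies within $k!B$ of a complex root of $f$. If there are more than $k^2$ such integers, then $k+1$ of them lie within this distance of the same root. Let $u$ be one of these. The polynomial $f(u+x)$ takes integer values in $[0,B]$ at $k+1$ integers of $[-2k!B,2k!B]$, which leaves finitely many possibilities for it. Since $-u$ is one of its roots, there are finitely many possibilities for $f$.
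\end{proof}

\begin{thm}\label{short}
For every $s\ge1$ there is a positive integer $B=B(k,s)$ such that every sum \eqref{sum} with $r\le s$ that represents $1,2,\dots,B$ is universal.
\end{thm}

\begin{proof}
A positive integer multiple of a summand is a summand. So if the theorem fails, then for some $r\le s$ there are non-universal sums $\Phi_\nu=g_{1,\nu}(x_1)+\cdots+g_{r,\nu}(x_r)$ of summands whose truants tend to infinity. Let $V_{i,\nu}\subseteq\N_0$ be the set of values of $g_{i,\nu}$. Passing to a subsequence, we may assume for each $i$ that the indicator function of $V_{i,\nu}$ converges pointwise to that of a set $V_i$, and that the $g_{i,\nu}$ are either all equal or pairwise different. Since the truants tend to infinity, $V_1+\cdots+V_r=\N_0$.

If the $g_{i,\nu}$ are all equal, then $V_i=V_{i,\nu}$. If they are pairwise different, then $|V_i|\le k^2$ by Lemma \ref{few}. In both cases $V_i\subseteq V_{i,\nu}$ for all large $\nu$. Thus $\Phi_\nu$ is universal for large $\nu$, a contradiction.
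\end{proof}

\begin{cor}\label{many}
If a non-universal sum \eqref{sum} has truant greater than $B=B(k,s)$, then $a_i\le B$ for more than $s$ indices $i$.
\end{cor}

\begin{proof}
A term with $a_i>B$ takes no value in $[1,B]$. Hence the terms with $a_i\le B$ form a non-universal sum that represents $1,2,\dots,B$, and Theorem \ref{short} applies.
\end{proof}

\section{The fifteen theorem in arbitrary degree}

This section is devoted to the following theorem.

\begin{thm}\label{main}
Let $k\ge2$, $t\ge1$ and $\varepsilon>0$. There are constants $C(k,t)$ and $C(k,\varepsilon)$ such that the following hold for every sum $\Phi=a_1f_1(x_1)+\cdots+a_rf_r(x_r)$ whose summands have degree at most $k$ and height at most $H$.
\begin{enumerate}
\item[(i)] If there are at most $t$ different summands among $f_1,\dots,f_r$, then $\Phi$ is universal if and only if it represents all positive integers up to $C(k,t)H$.
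\item[(ii)] In general, $\Phi$ is universal if and only if it represents all positive integers up to $C(k,\varepsilon)H^{1+\varepsilon}$.
\end{enumerate}
\end{thm}

The proof is given after six lemmas. In the first two, implied constants depend only on $k$.

\begin{lem}\label{size}
Let $g(x)=c_1x+\cdots+c_kx^k$ be a summand with $H(g)\le H\le n$, and let $P$ be the least positive integer with $g(P)\ge2n$.
\begin{enumerate}
\item[(a)] We have $P\gg(n/H)^{1/k}$, and $|c_j|P^j\ll n$ for all $j$.
\item[(b)] If $x$ is in the domain of $g$ and $g(x)\le\mu$, where $H\le\mu\le n$, then $|x|\ll(\mu/n)^{1/k}P$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $x$ is an integer with $|x|\ge k$, and that $|g|\le\mu$ at all integers between $0$ and $x$. Interpolating at $k+1$ of these integers, spaced at least $|x|/2k$ apart, we get
\begin{equation}\label{interp}
|c_j||x|^j\ll\mu\qquad(1\le j\le k).
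\end{equation}
With $x=k$ this gives $c_j\ll H$, so that $n\ll HP^k$. Since $H<2n$, we have $P>k$, and \eqref{interp} with $x=P-1$ and $\mu=2n$ completes (a).

If $|x|<k$, then (b) follows from (a). Otherwise \eqref{interp} holds by the definition of the height, and so $n\le g(P)\ll\mu\max_j(P/|x|)^j$. As $\mu\le n$, this gives (b).
\end{proof}

The next lemma collects known estimates. Part (a) is Weyl's inequality in the form of \cite[Proposition 4.3]{gt}; a factor $k!$ in $q$ accounts for the passage from the binomial basis used there. Parts (b) and (c) are contained in \cite[Theorems 7.1 and 7.3]{v}.

\begin{lem}\label{weyl}
There is a constant $K=K(k)$ such that the following hold for every real polynomial $\varphi(y)=\theta_1y+\cdots+\theta_ky^k$.
\begin{enumerate}
\item[(a)] If $\eta=|P^{-1}\sum_{y=1}^Pe(\varphi(y))|>0$, then there is a positive integer $q\ll\eta^{-K}$ with $\langle q\theta_j\rangle\ll\eta^{-K}P^{-j}$ for all $j$.
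\item[(b)] If $(\theta_1,\dots,\theta_k)$ has order $q$ in $\q^k/\z^k$, then $q^{-1}\sum_{y=1}^qe(\varphi(y))\ll q^{-1/(2k)}$.
\item[(c)] We have $\int_0^1e(\varphi(y))\,dy\ll(1+\max_j|\theta_j|)^{-1/k}$.
\end{enumerate}
\end{lem}

Lower bounds of the following kind were used by Schmidt \cite{s}. What matters for us is that $\psi$ is independent of the number of variables and of the coefficients.

\begin{lem}\label{local}
For every $A\ge1$ there is a positive integer $\psi=\psi(k,A)$ with the following property. Let $\Psi:\z^s\to\z^d$, $d\le A$, be given by polynomials of degree at most $k$ with integer coefficients. For any $x\in\z^s$ and any prime power $p^w$, the proportion of $y\in(\z/p^w\z)^s$ with $\Psi(y)\equiv\Psi(x)\pmod{p^w}$ is at least $p^{-w\psi}$.
\end{lem}

\begin{proof}
By Brauer's theorem \cite{br}, there is an integer $\psi$ such that any $kA$ forms of positive degree at most $k$ in $\psi$ variables have a common non-trivial zero over $\q_p$, for every prime $p$. (Wooley \cite{w} shows that more than $(RD^2)^{2^{D-1}}$ variables suffice for $R$ forms of degree $D$, and we may raise our forms to the common degree $k!$.)

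Let $M$ be an integer $s\times\psi$ matrix, and apply this to the homogeneous parts of the components of $\Psi(x+Mu)-\Psi(x)$. We find a vector $u$ modulo $p^w$, not divisible by $p$, with $\Psi(x+Mu)\equiv\Psi(x)\pmod{p^w}$. On the other hand, if such a vector $u$ is fixed and $M$ is chosen uniformly modulo $p^w$, then $x+Mu$ is uniformly distributed. There are at most $p^{w\psi}$ vectors $u$, so $p^{w\psi}$ times the proportion in question is at least $1$.
\end{proof}

For the remaining three lemmas, let $\Phi$ be a non-universal sum \eqref{sum} with truant $n$. Write
$$
g_i(x)=a_if_i(x)=c_{i1}x+\cdots+c_{ik}x^k,
$$
and let $P_i$ be the least positive integer with $g_i(P_i)\ge2n$. Fix a number $H'\le n$. All sets of indices below are understood to consist of indices $i$ with $H(g_i)\le H'$, so that Lemma \ref{size} applies. The letter $j$ runs over $1,\dots,k$.

Let $J$ be a set of indices, let $A,b$ be positive integers, and let $\Delta\ge1$ and $1\le X\le\min_{i\in J}P_i$. Suppose that we are given a partition $J=J_1\cup\dots\cup J_b$, vectors $v_{ij}\in\z^d$ $(i\in J)$ spanning $\R^d$, and a vector $\lambda\in\frac1{k!}\z^d$ such that
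$$
\lambda\cdot v_{ij}=c_{ij}.
$$
For $\beta\in\R^d$ put
$$
\|\beta\|_h=\max_{i\in J_h,\ j}|\beta\cdot v_{ij}|P_i^j,\qquad\|\beta\|=\max_{1\le h\le b}\|\beta\|_h,
$$
and let $\omega$ be the volume of the unit ball of the norm $\|\cdot\|$. We call these data a {\it lifting of $J$ of type $(A,b,\Delta,X)$} if the following conditions hold.
\begin{enumerate}
\item[(L1)] $1\le d\le A$ and $\omega\ge X^{-A}$.
\item[(L2)] $\|\beta\|\le\Delta\|\beta\|_h$ for all $\beta$ and $h$.
\item[(L3)] For each $h$ there is a positive integer $Q_h\le\Delta$ with the following property. If $\alpha\in\R^d$, $0\le T\le X^{1/4}$, and $\langle\alpha\cdot v_{ij}\rangle\le TP_i^{-j}$ for all $i\in J_h$ and all $j$, then $\alpha=\gamma+\beta$ with $Q_h\gamma\in\z^d$ and $\|\beta\|_h\le T$.
\end{enumerate}

\begin{lem}\label{key}
For every $A$ there are integers $b\ge 2$ and $L\ge4$, depending only on $k$ and $A$, such that if $J$ has a lifting of type $(A,b,\Delta,X)$, then
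$$
\min\{X,n/H'\}\le C\Delta^L,
$$
where $C$ depends only on $k$, $A$ and $|J|$.
\end{lem}

\begin{proof}
With $K$ and $\psi$ as in Lemmas \ref{weyl} and \ref{local}, put $E=2(A+\psi+3)$ and choose
$$
b\ge\max\{2kE,\ (8A+12)(A+1)K\}.
$$
Implied constants in this proof may depend on $k$, $A$ and $|J|$, but all exponents are bounded in terms of $k$ and $A$. Put
$$
Y=\min\{X,n/H'\},\qquad Z=X^{1/(4A+6)},\qquad Q=Q_1\cdots Q_b.
$$
We assume that $Y>C\Delta^L$, where $L$ and $C$ are sufficiently large, and show that $\Phi$ represents $n$, which is a contradiction.

Define $\Psi(y)=\sum_{i\in J}\sum_jv_{ij}y_i^j$, so that
\begin{equation}\label{lift}
\lambda\cdot\Psi(y)=\sum_{i\in J}g_i(y_i).
\end{equation}
Let $|z|_*=\max_{\|\beta\|\le1}|\beta\cdot z|$ be the dual norm. From the definitions and Lemma \ref{size}(a),
\begin{equation}\label{norms}
|v_{ij}|_*\le P_i^{-j}\le X^{-1},\qquad\|\lambda\|\ll n,\qquad\|u\|\ge X\quad(u\in\z^d,\ u\ne0).
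\end{equation}

\smallskip
{\it Step 1: complete sums and integrals.} For $\gamma\in\q^d/\z^d$ of order $q$, let $S(\gamma)$ be the mean value of $e(\gamma\cdot\Psi(y))$ over $y$ modulo $q$. For $\beta\in\R^d$, let $I(\beta)$ be the mean value of $e(\beta\cdot\Psi(y))$ over the real box $\mathcal B=\prod_{i\in J}[0,P_i]$. Both are products of one-variable factors.

Let $q_i$ be the order of $(\gamma\cdot v_{ij})_j$ in $\q^k/\z^k$, and let $q'=\prod_{i\in J_h}q_i$. By (L3) with $\alpha=q'\gamma$ and $T=0$, together with (L2), we have $q\mid q'Q_h$. Thus $q'\ge q/(q,Q_h)$ for every $h$, and Lemma \ref{weyl}(b) gives
\begin{equation}\label{S}
S(\gamma)\ll\prod_{h=1}^b\Bigl(\frac{(q,Q_h)}q\Bigr)^{1/(2k)}\le\Bigl(\frac{\min\{(q,Q),\Delta\}}q\Bigr)^E.
\end{equation}
Likewise, Lemma \ref{weyl}(c) and (L2) give
\begin{equation}\label{I}
I(\beta)\ll\prod_{h=1}^b(1+\|\beta\|_h)^{-1/k}\le\Delta^E(1+\|\beta\|)^{-E}.
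\end{equation}
There are at most $q^d$ elements of order $q$, and $E\ge d+2$. Hence
$$
\mathfrak S(N)=\sum_{\gamma\in\q^d/\z^d}S(\gamma)e(-\gamma\cdot N),\qquad
\mathfrak J(z)=\int_{\R^d}I(\beta)e(-\beta\cdot z)\,d\beta
$$
converge absolutely for $N\in\z^d$ and $z\in\R^d$. With absolute values inside, they are $O(\Delta^E)$ and $O(\omega\Delta^E)$. The parts with $q>Z$ and $\|\beta\|>Z$ are $O(\Delta^E/Z)$ and $O(\omega\Delta^E/Z)$, respectively. Also, by \eqref{I},
\begin{equation}\label{lip}
\mathfrak J(z)-\mathfrak J(z')\ll\omega\Delta^E|z-z'|_*.
\end{equation}

\smallskip
{\it Step 2: an asymptotic formula.} Let $R(N)$ be the proportion of the points $y\in\prod_{i\in J}\{1,\dots,P_i\}$ with $\Psi(y)=N$. We claim that, for all $N\in\z^d$,
\begin{equation}\label{asym}
R(N)=\mathfrak S(N)\mathfrak J(N)+O(\omega\Delta^{2E}/Z).
\end{equation}
We have $R(N)=\int_{\R^d/\z^d}G(\alpha)e(-\alpha\cdot N)\,d\alpha$, where
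$$
G(\alpha)=\prod_{i\in J}G_i(\alpha),\qquad G_i(\alpha)=\frac1{P_i}\sum_{y=1}^{P_i}e\Bigl(\sum_j(\alpha\cdot v_{ij})y^j\Bigr).
$$
Call $\alpha$ {\it major} if $\alpha=\gamma+\beta$, where $\gamma$ has order at most $Z$ and $\|\beta\|\le Z$. By \eqref{norms}, two different rational vectors with denominators at most $Z$ are at distance at least $X/Z^2>2Z$, so this decomposition is unique.

Suppose that $|G(\alpha)|\ge X^{-A-1}$. Then for some $h$ the number $\eta=\prod_{i\in J_h}|G_i(\alpha)|$ is at least $X^{-(A+1)/b}$, so that $\eta^{-K}\le Z^{1/2}$. Apply Lemma \ref{weyl}(a) to each $i\in J_h$, and let $q$ be the product of the resulting integers. Then
$$
q\ll Z^{1/2},\qquad\langle q\alpha\cdot v_{ij}\rangle\ll Z^{1/2}P_i^{-j}\quad(i\in J_h).
$$
Applying (L3) and (L2) to $q\alpha$ and dividing by $q$, we get $\alpha=\gamma+\beta$, where both the order of $\gamma$ and $\|\beta\|$ are $O(\Delta Z^{1/2})$. Thus $\alpha$ is major. The points that are not major therefore contribute at most $X^{-A-1}\le\omega/X$.

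Now let $\alpha=\gamma+\beta$ be major. The polynomial $\sum_j(\beta\cdot v_{ij})y^j$ has derivative $O(Z/P_i)$ on $[0,P_i]$. Split the sum $G_i(\alpha)$ into residue classes modulo the order of $\gamma$, and compare each part with an integral. This gives
$$
G(\alpha)=S(\gamma)I(\beta)+O(Z^2/X).
$$
The major points have measure at most $\omega Z^{2d+1}$, so the total error is $O(\omega Z^{2d+3}/X)=O(\omega/Z)$. Completing the sum over $\gamma$ and the integral over $\beta$ by Step 1, we obtain \eqref{asym}.

\smallskip
{\it Step 3: the singular series.} We claim that there is a positive integer $W\ll\Delta^{2b}$ such that
\begin{equation}\label{sing}
\mathfrak S(N)\ge\tfrac12W^{-\psi}\quad\text{whenever $N\equiv\Psi(x)\ (\mathrm{mod}\ W)$ for some $x\in\z^J$.}
\end{equation}
Let $\sigma(q)$ be the part of $\mathfrak S(N)$ coming from the $\gamma$ of order $q$. It is multiplicative in $q$, so $\mathfrak S(N)=\prod_p\mathfrak S_p$ with $\mathfrak S_p=\sum_{l\ge0}\sigma(p^l)$. By \eqref{S} there is a constant $C_0\ll1$ such that
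$$
|\sigma(p^l)|\le C_0p^{ld-lE/2}\le C_0p^{-l(\psi+3)}\qquad\text{for }l>2\operatorname{ord}_pQ.
$$
Let $w=w_p$ be the least integer with $w\ge2\operatorname{ord}_pQ$ and $p^{w+1}\ge2C_0$. Put $W=\prod_pp^{w_p}$. Then $W\ll Q^2\le\Delta^{2b}$, and
$$
\sum_{l>w}|\sigma(p^l)|\le2C_0p^{-(w+1)(\psi+3)}\le p^{-w\psi-2}.
$$
By orthogonality, $\sum_{l\le w}\sigma(p^l)$ is $p^{wd}$ times the proportion of $y$ modulo $p^w$ with $\Psi(y)\equiv N\pmod{p^w}$. For $N$ as in \eqref{sing}, it is at least $p^{-w\psi}$ by Lemma \ref{local}. Hence $\mathfrak S_p\ge p^{-w\psi}(1-p^{-2})$, and \eqref{sing} follows.

\smallskip
{\it Step 4: the singular integral.} We claim that there is a point $z\in\R^d$ with
\begin{equation}\label{real}
\lambda\cdot z=n\qquad\text{and}\qquad\mathfrak J(z)\gg\omega.
\end{equation}
By Fourier inversion, $\mathfrak J$ is the continuous probability density of $\Psi(y)$, where $y$ is uniform in $\mathcal B$. It is supported on $\Omega=\{z:|z|_*\le k|J|\}$. The product of the volumes of a symmetric convex body and its polar body is bounded in terms of $d$ (the Blaschke--Santal\'o inequality), so $\Omega$ has volume $O(1/\omega)$. For small $\tau>0$ let
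$$
\Omega_\tau=\{z\in\Omega:|\lambda\cdot z-n|\le\tau n\}.
$$

By Lemma \ref{size}(a), $g_i'\ll n/P_i$ on $[0,P_i]$. Fix $i_0\in J$. There is a constant $c\gg1$ such that $\sum_{i\ne i_0}|g_i(y_i)|\le n/2$ whenever $0\le y_i\le cP_i$ for all $i\ne i_0$. Recall that $g_{i_0}(0)=0$ and $g_{i_0}(P_{i_0})\ge2n$. So for each such choice the sum \eqref{lift} equals $n$ for some $y_{i_0}\in[0,P_{i_0}]$, and it stays within $\tau n$ of $n$ on a subinterval of length $\gg\tau P_{i_0}$. Therefore $\int_{\Omega_\tau}\mathfrak J\gg\tau$, and there is a point $z_0\in\Omega$ with $\lambda\cdot z_0=n$.

The sets $\Omega_\tau+3l\tau z_0$, for integers $0\le l\le1/(3\tau)$, are disjoint and lie in $2\Omega$. Hence $\Omega_\tau$ has volume $O(\tau/\omega)$, and $\mathfrak J\gg\omega$ at some point of $\Omega_\tau$. Letting $\tau\to0$, we obtain \eqref{real} by compactness.

\smallskip
{\it Step 5: the representation of $n$.} Write $z$ as a real linear combination of $d$ linearly independent vectors $v_{ij}$. Round each coefficient to an adjacent multiple of $k!W$, in the direction that does not increase the scalar product with $\lambda$. We get a vector $D\in k!W\z^d$, and $n'=n-\lambda\cdot D$ is an integer. By \eqref{norms},
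$$
|D-z|_*\ll W/X,\qquad0\le n'\ll nW/X.
$$
Thus $n'<n$, and since $n$ is the truant, $n'=\Phi(x_1,\dots,x_r)$ for some $x_i$ in the respective domains. Put $x=(x_i)_{i\in J}$ and
$$
N=\Psi(x)+D.
$$
Lemma \ref{size}(b), with $\mu=\max\{H',n'\}\ll nW/Y$, gives $|x_i|\ll(W/Y)^{1/k}P_i$ for $i\in J$. By \eqref{norms} it follows that $|N-z|_*\ll(W/Y)^{1/k}$. As $W\ll\Delta^{2b}$ and $Y>C\Delta^L$, we deduce from \eqref{lip} and \eqref{real} that $\mathfrak J(N)\gg\omega$. Moreover $N\equiv\Psi(x)\pmod W$. So by \eqref{sing} the main term in \eqref{asym} is $\gg\omega\Delta^{-2b\psi}$, and it exceeds the error term.

Hence $\Psi(y)=N$ for some positive integers $y_i$ $(i\in J)$. By \eqref{lift}, replacing $x_i$ with $y_i$ for $i\in J$ increases the value of $\Phi$ by $\lambda\cdot D=n-n'$. Thus $\Phi$ represents $n$.
\end{proof}

It remains to construct liftings. For terms with a common summand, the Hilbert--Kamke system will do.

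\begin{lem}\label{equal}
Let $J$ consist of $b$ indices $i$ for which $f_i$ is the same summand $f$ and $a_i\le B$. Put $X=\min_{i\in J}P_i$. If $X$ is sufficiently large in terms of $k$ and $B$, then $J$ has a lifting of type $(k^2+1,b,\Delta,X)$, where $\Delta$ depends only on $k$ and $B$.
\end{lem}

\begin{proof}
Here implied constants depend on $k$ and $B$. Let $f(x)=\lambda_1x+\cdots+\lambda_kx^k$. Take $d=k$, $\lambda=(\lambda_1,\dots,\lambda_k)$ and $v_{ij}=a_i\mathbf e_j$, where $\mathbf e_1,\dots,\mathbf e_k$ is the standard basis, and divide $J$ into single indices. For each $i\in J$, Lemma \ref{size}(a) gives $\lambda_j\ll nP_i^{-j}$, whence
$$
2n/B\le f(X)\ll nX/P_i.
$$
So $X\le P_i\ll X$, and every $\|\beta\|_h$ lies between two constant multiples of $\max_j|\beta_j|X^j$. This gives (L2). It also gives $\omega\gg X^{-k(k+1)/2}$, and hence (L1). Finally, (L3) holds with $Q_h=a_i$ when $J_h=\{i\}$.
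\end{proof}

In general we choose a subspace of least height that contains the coefficient vector, and pass to a set of indices on which this height is stable under subdivision. The argument is in the spirit of the inverse Littlewood--Offord theory of Tao and Vu \cite{tv}.

\begin{lem}\label{general}
Let $A_0,b,\ell$ be positive integers, $0<\delta\le1/8$ and $\ell>A_0/\delta$. Let $J^*$ be a set of $b^\ell$ indices. Suppose that $X\le\min_{i\in J^*}P_i$, that $n\le X^{A_0}$, and that $X$ is sufficiently large in terms of $k$ and $A_0$. Then some subset $J\subseteq J^*$ has a lifting of type $(2A_0+1,\,b,\,2A_0X^\delta,\,X)$.
\end{lem}

\begin{proof}
Give the pair $(i,j)$ the weight $\pi_{ij}=P_i^jX^{-1/2}\ge X^{1/2}$. Let $V$ be a real matrix with $d$ rows whose columns are indexed by such pairs. Multiply each column by its weight, and let $M(V)$ be the largest absolute value of a $d\times d$ minor of the result.

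For non-empty $J\subseteq J^*$, let $\Lambda_J$ be the lattice of integer vectors indexed by the pairs $(i,j)$ with $i\in J$, and let $c_J=(c_{ij})\in\frac1{k!}\Lambda_J$. For a non-zero subspace $U\subseteq\q\Lambda_J$, put $\hgt(U)=M(V)$, where the rows of $V$ are a basis of $U\cap\Lambda_J$. This is a weighted form of the usual height of a subspace, and it does not depend on the basis. If the rows of $V$ are a basis of a sublattice of index $Q$ in $U\cap\Lambda_J$, then $M(V)=Q\hgt(U)$. Clearly $\hgt(U)\ge X^{(\dim U)/2}$. The heights lie in a discrete set, so we may define
$$
\rho(J)=\min\{\hgt(U):c_J\in U\subseteq\q\Lambda_J\}.
$$
By Lemma \ref{size}(a), $\hgt(\q c_J)\ll nX^{-1/2}$. Hence $1\le\rho(J)\le X^{A_0}$.

Divide $J^*$ into $b$ equal parts. If some part has a value of $\rho$ smaller than $X^{-\delta}\rho(J^*)$, pass to that part and repeat. This cannot happen $\ell$ times, because $\ell\delta>A_0$. So we reach a set $J=J_1\cup\dots\cup J_b$ such that
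\begin{equation}\label{stable}
\rho(J_h)\ge X^{-\delta}\rho(J)\qquad(1\le h\le b).
\end{equation}
Let $U$ attain $\rho(J)$, and let $d=\dim U$, so that $d\le2A_0$. Let the rows of $V$ be a basis of $U\cap\Lambda_J$, and let $v_{ij}\in\z^d$ be the columns of $V$. Since $k!c_J\in U\cap\Lambda_J$, we have $c_J=\lambda V$ with $\lambda\in\frac1{k!}\z^d$. We show that these data form a lifting.

Fix $h$. Let $V_h$ consist of the columns $v_{ij}$ with $i\in J_h$, and let $U_h$ be its row space, which contains $c_{J_h}\ne0$. Suppose that $d'=\dim U_h<d$. After a unimodular change of basis, the last $d-d'$ rows of $V$ vanish on the columns of $V_h$. These rows have a non-zero integer minor of size $d-d'$ on the other columns. Considering block triangular minors of $V$, we get
$$
\rho(J)=M(V)\ge X^{1/2}\hgt(U_h)\ge X^{1/2}\rho(J_h),
$$
contrary to \eqref{stable}. Thus $V_h$ has rank $d$. Let $Q_h$ be the index in $U_h\cap\Lambda_{J_h}$ of the lattice spanned by its rows. Then
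$$
M(V)\ge M(V_h)=Q_h\hgt(U_h)\ge Q_hX^{-\delta}M(V).
$$
Hence $Q_h\le X^\delta$ and $M(V_h)\ge X^{-\delta}M(V)$. By Cramer's rule, every vector $P_i^jv_{ij}$ with $i\in J$ is a combination, with coefficients at most $X^\delta$ in absolute value, of the $d$ such vectors at which $M(V_h)$ is attained. This proves (L2).

Next let $\alpha$ and $T$ be as in (L3). Write $\alpha V_h=u+\xi$ with $u\in\Lambda_{J_h}$ and $|\xi_{ij}|\le TP_i^{-j}$, so that $|\xi_{ij}|\pi_{ij}\le X^{-1/4}$. If $u\notin U_h$, then a row operation and expansion along the last row give
$$
\rho(J_h)\le\hgt(U_h+\q u)\le M\begin{pmatrix}V_h\\u\end{pmatrix}=M\begin{pmatrix}V_h\\\xi\end{pmatrix}\le(d+1)X^{-1/4}\rho(J).
$$
This contradicts \eqref{stable}, since $\delta\le1/8$ and $X$ is large. Therefore $u=\gamma V_h$ with $Q_h\gamma\in\z^d$. The vector $\beta=\alpha-\gamma$ satisfies $\beta V_h=\xi$, so $\|\beta\|_h\le T$. This proves (L3).

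Finally, consider the $d$ pairs $(i,j)$ at which $M(V)$ is attained. By Cramer's rule again, $\|\beta\|\le1$ whenever $|\beta\cdot v_{ij}|P_i^j\le1/d$ for these pairs. Hence
$$
\omega\ge(2/d)^dX^{-d/2}M(V)^{-1}\ge(2/d)^dX^{-2A_0}\ge X^{-2A_0-1},
$$
which proves (L1).
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} Let $\Phi$ be non-universal with truant $n$. We have to show that $n\ll H$ in case (i), and that $n\ll H^{1+\varepsilon}$ in case (ii).

(i) Let $b$ be given by Lemma \ref{key} for $A=k^2+1$, and put $s=tb$, $B=B(k,s)$ and $H'=BH$. Suppose that $n/H$ is large in terms of $k$ and $t$. By Corollary \ref{many}, there is a set $J$ of $b$ indices with a common summand and with $a_i\le B$. For these, $H(g_i)=a_iH(f_i)\le H'\le n$. By Lemma \ref{size}(a), the number $X=\min_{i\in J}P_i$ satisfies $X\gg(n/H')^{1/k}$. Lemmas \ref{equal} and \ref{key} now show that $\min\{X,n/H'\}$ is bounded in terms of $k$ and $t$. Hence so is $n/H$.

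(ii) Choose an integer $A_0>k(1+\varepsilon)/\varepsilon$, and let $b$ and $L$ be given by Lemma \ref{key} for $A=2A_0+1$. Put $\delta=1/(2L)$, choose an integer $\ell>A_0/\delta$, and put $s=b^\ell$, $B=B(k,s)$ and $H'=BH$. Apart from $H'$, all these numbers depend only on $k$ and $\varepsilon$.

Suppose that $n/H^{1+\varepsilon}$ is large in terms of $k$ and $\varepsilon$. By Corollary \ref{many}, there is a set $J^*$ of $s$ indices with $H(g_i)\le H'\le n$. By Lemma \ref{size}(a), there is a positive constant $c=c(k)\le1$ such that $X=c(n/H')^{1/k}$ is at most $P_i$ for all $i\in J^*$. Since $H\le n^{1/(1+\varepsilon)}$, we have
$$
X\gg n^{\varepsilon/(k(1+\varepsilon))}.
$$
Thus $X$ is large and $n\le X^{A_0}$. Lemmas \ref{general} and \ref{key} give
$$
X=\min\{X,n/H'\}\ll X^{\delta L}=X^{1/2},
$$
with an implied constant depending only on $k$ and $\varepsilon$. This is impossible for large $X$, and the theorem follows. \qed

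\section{Universal sums of figurate numbers}

The {\it figurate numbers of dimension $k$ and order $m\ge3$} are the values of
$$
P_{k,m}(x)=(m-2)\binom{x+k-2}{k}+\binom{x+k-2}{k-1}\qquad(x\in\N_0).
$$
They are the polygonal numbers for $k=2$ and the pyramidal numbers for $k=3$.

\begin{thm}\label{figurate}
For each $k\ge2$ there is a constant $C_k$ such that, for all $m\ge3$, the largest truant $\gamma_{k,m}$ of a non-universal sum $a_1P_{k,m}(x_1)+\cdots+a_rP_{k,m}(x_r)$ satisfies
$$
m+k-3\le\gamma_{k,m}\le C_km.
$$
The least number of terms in a universal sum of this kind is $\log_2m+O_k(1)$.
\end{thm}

\begin{proof}
The sequence $P_{k,m}(x)$ is increasing, and $P_{k,m}(k)\le4^km$. So the upper bound follows from Theorem \ref{main}(i). The first three values are $0$, $1$ and $m+k-2$. Hence the sum of $m+k-4$ terms with all $a_i=1$ has truant $m+k-3$. For the same reason, a universal sum with $r$ terms must have $2^r\ge m+k-2$. Conversely, the sum with coefficients $1,2,\dots,2^{r-1}$ represents all non-negative integers less than $2^r$, so it is universal once $2^r>C_km$.
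\end{proof}

Thus the exponent $1$ in Theorem \ref{main} cannot be lowered in any degree. Nor can the height $f(k)$ of an increasing summand be replaced by $f(k-1)$.

\begin{thm}
For any integer $H>k$ there is an increasing summand $f$ with $f(k-1)=k-1$ and $H(f)=H$ such that some sum $f(x_1)+\cdots+f(x_r)$ is non-universal and has truant at least $H-k+1$.
\end{thm}

\begin{proof}
Take $f(x)=x+(H-k)\binom xk$ on $\N_0$ and $r=\lfloor(H-2)/(k-1)\rfloor$. The values of $f$ below $H$ are $0,1,\dots,k-1$. Hence the truant is $r(k-1)+1$, which lies between $H-k+1$ and $H-1$.
\end{proof}

\begin{rmk}
The only ineffective step in the proof of Theorem \ref{main} is Theorem \ref{short}. It concerns sums with few terms, which cause the same difficulty in the quadratic case \cite{ky}. Let $s$ be the integer chosen in the proof of Theorem \ref{main}. By the proof of Lemma \ref{few}, the summands that take more than $k^2$ values in $[0,k^{2s}]$ form a finite computable set. If no $f_i$ belongs to this set, then any $s$ terms of $\Phi$ represent at most $k^{2s}$ of the integers $0,1,\dots,k^{2s}$. So Corollary \ref{many} holds for $\Phi$ with $B=k^{2s}$. The constants in Theorem \ref{main} are therefore effective once a finite computable set of summands is excluded. In particular, Theorem \ref{figurate} holds with an effective constant for all $m$ beyond an effective bound.
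\end{rmk}

\begin{thebibliography}{99}

\bibitem{b} M. Bhargava, {\em On the Conway--Schneeberger fifteen theorem}, Contemp. Math. \textbf{272} (2000), 27--37.

\bibitem{bk} W. Bosma and B. Kane, {\em The triangular theorem of eight and representation by quadratic polynomials}, Proc. Amer. Math. Soc. \textbf{141} (2013), 1473--1486.

\bibitem{br} R. Brauer, {\em A note on systems of homogeneous algebraic equations}, Bull. Amer. Math. Soc. \textbf{51} (1945), 749--755.

\bibitem{gt} B. Green and T. Tao, {\em The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. (2) \textbf{175} (2012), 465--540.

\bibitem{ju} J. Ju, {\em Universal sums of generalized pentagonal numbers}, Ramanujan J. \textbf{51} (2020), 479--494.

\bibitem{jo} J. Ju and B.-K. Oh, {\em Universal sums of generalized octagonal numbers}, J. Number Theory \textbf{190} (2018), 292--302.

\bibitem{kapr} V. Kala and O. Prakash, {\em There is no 290-Theorem for higher degree forms}, arXiv:2405.10660.

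\bibitem{ka} E. Kamke, {\em Verallgemeinerungen des Waring--Hilbertschen Satzes}, Math. Ann. \textbf{83} (1921), 85--112.

\bibitem{kl} B. Kane and J. Liu, {\em Universal sums of $m$-gonal numbers}, arXiv:1802.08374.

\bibitem{ky} B. Kane and Z. Yang, {\em On finiteness theorems for sums of generalized polygonal numbers}, arXiv:2305.14670.

\bibitem{kp} B. M. Kim and D. Park, {\em A finiteness theorem for universal $m$-gonal forms}, arXiv:2011.02650.

\bibitem{p} D. Park, {\em Representation of $m$-gonal forms over $\N_0$ and a finiteness theorem for universal original version's $m$-gonal forms}, arXiv:2109.01597.

\bibitem{pr} O. Prakash, {\em Criterion set for diagonal forms of higher degree}, arXiv:2609.37736.

\bibitem{s} W. M. Schmidt, {\em The density of integer points on homogeneous varieties}, Acta Math. \textbf{154} (1985), 243--296.

\bibitem{tv} T. Tao and V. Vu, {\em Inverse Littlewood--Offord theorems and the condition number of random discrete matrices}, Ann. of Math. (2) \textbf{169} (2009), 595--632.

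\bibitem{v} R. C. Vaughan, {\em The Hardy--Littlewood method}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{w} T. D. Wooley, {\em On the local solubility of Diophantine systems}, Compositio Math. \textbf{111} (1998), 149--165.

\end{thebibliography}

\end{document}
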